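\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\runtime}{O(n^3\log n)\cdot(1/\epsilon)^{O(1/\epsilon^3)}}

\title{A Short Proof of the Optimal Curvature Bound for\\ Submodular Maximization under a Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida proved that a monotone submodular function of curvature $c$ can be maximized under a knapsack constraint to within a factor of $1-c/e-\epsilon$, which is best possible up to $\epsilon$.
We give a short, self-contained proof of this theorem.
The algorithm is a greedy procedure with bounded branching, and it treats all $c\in[0,1]$ in the same way.
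The proof needs no linear programming, sampling, concentration bound, or rounding lemma.
It also gives a stronger statement: the algorithm is deterministic and takes $\runtime$ time on $n$ elements.
\end{abstract}

\section{Introduction}

Let $f:2^E\to\bbR_+$ be a monotone submodular function on a set $E$ of $n$ elements, and let $w:E\to[0,1]$ assign weights to the elements.
A set $S\subseteq E$ is \emph{feasible} if $w(S):=\sum_{x\in S}w(x)\le 1$, and the task is to find a feasible set of maximum value.
The best ratio attainable in polynomial time is $1-1/e$, unless $\mathrm{P}=\mathrm{NP}$~\cite{Svi04,Fei98}.

Better ratios are possible when $f$ is close to linear.
Conforti and Cornu\'ejols~\cite{CC84} quantified this closeness by the \emph{curvature}
\[
  c_f=1-\min_{x\in E:\,f(\set{x})>0}\frac{f(E)-f(E\setminus\set{x})}{f(\set{x})}.
\]
Sviridenko, Vondr\'ak, and Ward~\cite{SVW17} attained the ratio $1-c_f/e-\epsilon$ over a matroid, and proved that polynomially many value queries cannot improve on $1-c_f/e$ even for a cardinality constraint.
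Yoshida~\cite{Yos19} attained the same ratio for a knapsack constraint.
His algorithm is randomized, its guarantee holds in expectation, and it takes $O\bigl(n^5+n^4\,\mathrm{polylog}(n)\cdot(1/\epsilon)^{\mathrm{poly}(1/\epsilon)}\bigr)$ time.

We give a much shorter proof of Yoshida's theorem, in the following stronger form.

\begin{theorem}\label{the:main}
Given a monotone submodular $f:2^E\to\bbR_+$, weights $w:E\to[0,1]$, and $\epsilon\in(0,1)$, one can deterministically find a feasible set $S$ with
\[
  f(S)\ge\Bigl(1-\frac{c_f}{e}-\epsilon\Bigr)f(O)
\]
in $\runtime$ time, where $O$ is a feasible set of maximum value.
\end{theorem}

The proof consists of three elementary lemmas and a telescoping sum, and it invokes no earlier result.
Consequences of Yoshida's theorem, such as his bound for budget allocation, now hold deterministically.

\subsection{Proof technique}

As in~\cite{SVW17,Yos19}, we write $f=g+\ell$, where $g$ is monotone submodular, $\ell$ is linear, and $g(O)\le c_ff(O)$.
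It then suffices to lose about a $1/e$ fraction of $g(O)$ and almost none of $\ell(O)$.

The proof in~\cite{Yos19} separates large from small elements by \emph{value}.
To bound the number of large elements in $O$, it perturbs the decomposition so that $g$ has bounded curvature, and it calls a different algorithm when $c_f$ is near one.
It builds a fractional solution from sampled marginal values, linear programs, and separate guesses for $g$ and $\ell$.
Finally, it rounds at random and controls the weight with a tail bound.

We separate the elements by \emph{weight} instead.
Let $T=\Theta(1/\epsilon)$.
Among the $T^2$ heaviest elements of $O$, some $T$ can be deleted at little cost, which leaves room for $T$ extra light elements.
Call the remaining set $P$.
The algorithm works in $T$ rounds, each with a single objective $\beta_tg+\ell$, where $\beta_t$ grows from about $1/e$ to $1$.
A round does two things.
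\begin{itemize}
\item For each heavy element of $P$, it picks a substitute that weighs no more and is almost as useful.
In the end, one of the $T$ substitutes for that element is used.
\item It adds light elements permanently, in order of marginal value per unit weight.
It may overshoot its budget by one element, since we have left room for this.
\end{itemize}

The delicate point is that the algorithm may add a light element $x$ of $P$ itself.
From then on $x$ has no marginal value, so comparing with $P$ in later rounds no longer yields $\ell(x)$.
We handle this through the choice of budget.
Each light element of $P$ contributes a $1/T$ fraction of its weight to the budget of every round.
If it is added, it contributes its whole remaining fraction at once, and we collect the same fraction of $\ell(x)$.

Both the substitutes and the budgets depend on the unknown set $P$.
However, only $\mathrm{poly}(T)$ choices matter at each step, so the algorithm tries them all.

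\subsection{Related work}

Most of our ingredients have appeared before.
The decomposition of $f$ is from~\cite{SVW17}.
The growing coefficient $\beta_t$ and the associated potential are due to Feldman~\cite{Fel21}, and Harshaw et al.~\cite{HFWK19} used them in a discrete greedy algorithm.
Our table of substitutes is the one in the \textsc{TabularGreedy} algorithm of Golovin, Krause, and Streeter~\cite{GKS09}.
Guessing a marginal value and taking the lightest element that attains it goes back to Badanidiyuru and Vondr\'ak~\cite{BV14}, and is central to~\cite{Yos19}.
Keeping several lightest elements for each rounded value is the idea behind representative sets, as in~\cite{DKS23}.
Deleting a group of heavy elements to make room is a form of the shifting used in linear grouping; see~\cite{FKS21} for submodular objectives.

The closest algorithm is that of Ene and Nguyen~\cite{EN19}, which attains $1-1/e-\epsilon$ in nearly linear time.
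It already alternates between choosing a few elements fractionally and running an integral density greedy up to a guessed gain.
It does not treat curvature or a linear term, and it needs a third class of elements and a swap rounding step.
Our contribution is the budget rule above (Lemma~\ref{lem:light}), which preserves the linear term, and the way it combines with these known ideas into a short proof.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:reduction} derives Theorem~\ref{the:main} from a guarantee for the sum of a submodular and a linear function, and Section~\ref{sec:algorithm} proves that guarantee.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\set{1,\ldots,n}$ and identify an element $x$ with $\set{x}$.
A set function $p$ is \emph{linear} if $p(S)=\sum_{x\in S}p(x)$.
For any set function $f$, let $f_S(X)=f(S\cup X)-f(S)$.
If $f$ is monotone and submodular, then for all $S\subseteq S'$ and all $X,Y$,
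\begin{equation}\label{eq:basic}
  f_S(X)\ge f_{S'}(X)\ge 0
  \qquad\text{and}\qquad
  f_S(X\cup Y)\le f_S(X)+f_S(Y).
\end{equation}
If $f$ is also nonnegative, then $f(X)\le\sum_{x\in X}f(x)$ for every nonempty $X$.

A value query or an arithmetic operation counts as one step.
We exclude the trivial cases $n\le 1$ and $f\equiv 0$.
All singletons are feasible, so we may take the optimal set $O$ to be nonempty.

\section{Reduction}\label{sec:reduction}

Theorem~\ref{the:main} follows from the next statement.
Unlike its counterpart in~\cite{Yos19}, its running time does not depend on the curvature of $g$.

\begin{theorem}\label{the:gl}
Let $f=g+\ell$, where $g:2^E\to\bbR_+$ is monotone submodular and $\ell:2^E\to\bbR_+$ is linear.
Given $g$, $\ell$, $w:E\to[0,1]$, and $\epsilon\in(0,1)$, one can deterministically find a feasible set $S$ with
\[
  f(S)\ge(1-\epsilon)f(O)-\frac{g(O)}{e}
\]
in $\runtime$ time, where $O$ is any feasible set maximizing $f$.
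\end{theorem}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $\ell$ be the linear function with $\ell(x)=f_{E\setminus x}(x)\ge0$, and let $g=f-\ell$.
Then $g$ is submodular and $g(\emptyset)\ge0$.
It is monotone because $g_S(x)=f_S(x)-f_{E\setminus x}(x)\ge0$ for $x\notin S$.
The definition of curvature gives
\[
  \ell(O)\ge(1-c_f)\sum_{x\in O}f(x)\ge(1-c_f)f(O).
\]
Thus $g(O)\le c_ff(O)$, and Theorem~\ref{the:gl} gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{the:gl}}\label{sec:algorithm}

Throughout, $T=\lceil 6/\epsilon\rceil$.

\subsection{Heavy and light elements}

Sort $E$ by nonincreasing weight.
Given $k\in[n]$, call the first $k$ elements \emph{heavy} and the others \emph{light}, and denote these two sets by $H$ and $L$.
Let $\omega$ be the largest weight in $L$, or $0$ if $L=\emptyset$.

\begin{lemma}\label{lem:room}
There are $k\in[n]$ and $P\subseteq O$ such that
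\[
  |P\cap H|\le T^2,\qquad w(P)+T\omega\le1,\qquad f(P)\ge(1-1/T)f(O).
\]
\end{lemma}
\begin{proof}
If $|O|\le T^2$, take $k=n$ and $P=O$.
Otherwise, choose $k$ so that $|O\cap H|=T^2$, and split $O\cap H$ into sets $D_1,\ldots,D_T$ of size $T$.
Each of them weighs at least $T\omega$.
By~\eqref{eq:basic},
\[
  \sum_{j}f_{O\setminus D_j}(D_j)\le\sum_j f_{D_1\cup\cdots\cup D_{j-1}}(D_j)\le f(O).
\]
Take $P=O\setminus D_j$ for an index $j$ with $f_{O\setminus D_j}(D_j)\le f(O)/T$.
\end{proof}

The algorithm guesses this $k$, the number $m=|P\cap H|$, and a number $U$ with $f(O)\le U\le2f(O)$.
With $d=\max_xf(x)$ we have $d\le f(O)\le nd$, so such a $U$ is found among the numbers $2^jd$ with $0\le j\le\lceil\log_2n\rceil$.
Put $\delta=U/T^4$.

\subsection{Greedy algorithm with branching}

The algorithm maintains a set $Z\subseteq L$ and a table with rows $1,\ldots,m$ and columns $0,\ldots,T-1$.
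Each cell is empty or holds one heavy element.
Let $\sigma_1,\ldots,\sigma_m$ be independent uniformly random columns, and let $R$ be the random set consisting of $Z$ and the elements in the cells $(i,\sigma_i)$, $i\in[m]$.
All expectations are over these $T^m$ outcomes, and the algorithm computes them exactly.

Round $t\in\set{0,\ldots,T-1}$ uses the objective
\[
  h=\beta_tg+\ell,\qquad\text{where}\qquad\beta_t=(1+1/T)^{t-T}.
\]
A \emph{move} either writes a heavy element in an empty cell or adds a subset of $L\setminus Z$ to $Z$.
Its \emph{gain} is the resulting increase in $\E[h(R)]$, and its \emph{level} is $\lfloor\text{gain}/\delta\rfloor$.
If the inserted elements form a feasible set $X$, then the gain is at most $f(X)\le U$, so the level is at most $T^4$.

To \emph{branch} on a list of moves means to retain the first $T^2$ moves of each level $0,1,\ldots,T^4$ (all of them, if there are fewer), and to continue the computation separately with each retained move.

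It remains to say which sets of light elements are listed.
The gain of adding $B\subseteq L\setminus Z$ is
\[
  \phi(B)=\gamma(B)+\ell(B),\qquad\text{where}\qquad\gamma(B)=\beta_t\E[g_R(B)].
\]
Both $\gamma$ and $\phi$ are monotone and submodular, and both vanish at $\emptyset$.
The \emph{greedy order} of $L\setminus Z$ starts with the elements of weight zero.
It then repeatedly appends a remaining element $x$ maximizing $\phi_B(x)/w(x)$, where $B$ is the set of elements already ordered.
Algorithm~\ref{alg:main} branches on the prefixes of this order.

\begin{algorithm}[ht]
\caption{$\textsc{BranchingGreedy}(g,\ell,w,\epsilon)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each guess of $k$, $m$, and $U$}
  \State Start with $Z=\emptyset$ and an empty table.
  \For{$t=0,\ldots,T-1$}
    \For{$i=1,\ldots,m$}
      \State Branch on the element of $H$ to write in cell $(i,t)$, listing $H$ from lightest to heaviest.\label{line:heavy}
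    \EndFor
    \State Compute the greedy order of $L\setminus Z$.
    \State Branch on the prefix to add to $Z$, listing the prefixes by length, starting with $\emptyset$.\label{line:light}
  \EndFor
  \State Record all $T^m$ outcomes of $R$.
\EndFor
\State \Return a feasible recorded set that maximizes $f$.
\end{algorithmic}
\end{algorithm}

From now on, the guesses are the correct ones.
The next two lemmas select a move at each branching.

\subsection{Handling heavy elements}

Write $P\cap H=\set{o_1,\ldots,o_m}$.
Call the table \emph{good} if, for every $i$, each element in row $i$ weighs at most $w(o_i)$ and differs from every $o_j$ with $j\ne i$.

\begin{lemma}\label{lem:heavy}
Suppose that the table is good when Line~\ref{line:heavy} reaches cell $(i,t)$, and let $R$ be the random set at that moment.
Then some retained move keeps the table good and has gain at least
\[
  \frac1T\bigl(\beta_t\E[g_R(o_i)]+\ell(o_i)\bigr)-\delta.
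\]
\end{lemma}
\begin{proof}
Define $R'\subseteq R$ in the same way as $R$, but ignoring row $i$.
Then $R'$ is independent of $\sigma_i$, and $o_i\notin R'$ because the table is good.
Since cell $(i,t)$ is empty, $R=R'$ whenever $\sigma_i=t$.
Hence writing $o_i$ in this cell has gain
\[
  \frac1T\E[h_{R'}(o_i)]
  =\frac1T\bigl(\beta_t\E[g_{R'}(o_i)]+\ell(o_i)\bigr)
  \ge\frac1T\bigl(\beta_t\E[g_R(o_i)]+\ell(o_i)\bigr).
\]
If $o_i$ is retained, choose it.
Otherwise, as its level is at most $T^4$, there are $T^2\ge m$ retained elements of the same level that weigh at most $w(o_i)$.
Choose one that is not among the $m-1$ elements $o_j$ with $j\ne i$.
\end{proof}

\subsection{Handling light elements}

Consider Line~\ref{line:light} in round $t$.
Let $A=(P\cap L)\setminus Z$ and $s=1-t/T$.
For $p\in\set{w,\ell}$ and $B\subseteq L\setminus Z$, define
\[
  \bar p_t(B)=s\,p(A\cap B)+\frac1T\,p(A\setminus B).
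\]
Thus $\bar w_t(B)$ is the budget of this round if $B$ is added, and $\bar\ell_t(B)$ is the share of $\ell(P)$ that we must collect with it.
Since $1/T\le s\le1$, the function $\bar p_t$ is monotone and at most $p(A)$.

\begin{lemma}\label{lem:light}
Some retained prefix $B$ satisfies
\[
  w(B)\le\bar w_t(B)+\omega
  \qquad\text{and}\qquad
  \phi(B)\ge\bar\ell_t(B)+\frac1T\gamma_B(A)-2\delta.
\]
\end{lemma}
\begin{proof}
Let $C$ be the shortest prefix that contains all zero-weight elements of $L\setminus Z$ and satisfies $w(C)\ge\bar w_t(C)$.
It exists because $L\setminus Z$ itself qualifies.
Every shorter prefix $B'$ satisfies $w(B')\le\bar w_t(B')$.

Let $\rho$ be the maximum of $\phi_C(x)/w(x)$ over the elements $x$ after $C$, or $0$ if there are none.
By the greedy rule and~\eqref{eq:basic}, each $x\in C$ increased $\phi$ by at least $\rho\,w(x)$ when it was appended.
It also increased $\phi$ by at least $\ell(x)$, and therefore by at least $s\,\ell(x)+(1-s)\rho\,w(x)$.
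Using this last bound on $A\cap C$ and the first bound on $C\setminus A$, we get
\begin{align*}
  \phi(C)
  &\ge s\,\ell(A\cap C)+\rho\bigl(w(C)-s\,w(A\cap C)\bigr)\\
  &\ge s\,\ell(A\cap C)+\frac{\rho}{T}\,w(A\setminus C)
     &&\text{(since $w(C)\ge\bar w_t(C)$)}\\
  &\ge s\,\ell(A\cap C)+\frac1T\,\phi_C(A\setminus C)
     &&\text{(by the choice of $\rho$ and~\eqref{eq:basic})}\\
  &=\bar\ell_t(C)+\frac1T\gamma_C(A).
\end{align*}

Now let $B\subseteq C$ be the shortest prefix with the same level as $C$.
Either $B$ is empty, or it consists of one light element and a prefix $B'$ shorter than $C$.
As $\bar w_t$ is monotone, in both cases $w(B)\le\bar w_t(B)+\omega$.
In particular $w(B)\le w(P)+\omega\le1$, so the level of $B$ is at most $T^4$ and $B$ is retained.

Finally, $\gamma_B(C)\le\phi(C)-\phi(B)<\delta$, so $\gamma_B(A)\le\gamma_B(C)+\gamma_C(A)\le\delta+\gamma_C(A)$.
Together with $\bar\ell_t(B)\le\bar\ell_t(C)$, this turns the bound on $\phi(C)$ into the claimed bound on $\phi(B)$.
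\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{the:gl}]
Follow the branch that always makes the move given by Lemma~\ref{lem:heavy} or Lemma~\ref{lem:light}.
Let $R_t$ be the random set after $t$ rounds, and let $A_t$ and $B_t$ be the sets $A$ and $B$ of round $t$.
For $p\in\set{w,\ell}$, we have
\begin{equation}\label{eq:shares}
  \sum_{t=0}^{T-1}\bar p_t(B_t)=p(P\cap L).
\end{equation}
Indeed, an element of $P\cap L$ that enters $Z$ in round $t$ has coefficient $1/T$ in each of the $t$ earlier rounds, $1-t/T$ in round $t$, and $0$ afterwards.
An element that never enters $Z$ has coefficient $1/T$ in all $T$ rounds.

\medskip\noindent\emph{Weight.}
By Lemma~\ref{lem:light} and~\eqref{eq:shares}, the final set $Z$ weighs at most $w(P\cap L)+T\omega$.
The final table is good, so it contributes at most $w(P\cap H)$ to the weight of any outcome.
By Lemma~\ref{lem:room}, every outcome of $R_T$ is feasible.

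\medskip\noindent\emph{Value.}
Add up the gains in round $t$.
The random set only grows, so by~\eqref{eq:basic} we may replace $R$ with $R_{t+1}$ in Lemma~\ref{lem:heavy}.
In Lemma~\ref{lem:light}, we have $\gamma_{B_t}(A_t)=\beta_t\E[g_{R_{t+1}}(A_t)]$.
Since $P\setminus R_{t+1}\subseteq\set{o_1,\ldots,o_m}\cup A_t$, every outcome satisfies
\[
  \sum_{i\in[m]}g_{R_{t+1}}(o_i)+g_{R_{t+1}}(A_t)\ge g_{R_{t+1}}(P)\ge g(P)-g(R_{t+1}).
\]
Hence the total gain $G_t$ of round $t$ satisfies
\[
  G_t\ge\frac{\beta_t}{T}\E[g(P)-g(R_{t+1})]+\frac1T\ell(P\cap H)+\bar\ell_t(B_t)-(m+2)\delta.
\]
Define $\Phi_t=\E\bigl[\beta_t\bigl(g(R_t)-g(P)\bigr)+\ell(R_t)\bigr]$ for $0\le t\le T$.
Because $\beta_{t+1}-\beta_t=\beta_t/T$,
\[
  \Phi_{t+1}-\Phi_t
  =G_t+\frac{\beta_t}{T}\E[g(R_{t+1})-g(P)]
  \ge\frac1T\ell(P\cap H)+\bar\ell_t(B_t)-(m+2)\delta.
\]
Summing over $t$ and using~\eqref{eq:shares} gives $\Phi_T-\Phi_0\ge\ell(P)-T(m+2)\delta$.
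Here $\Phi_T=\E[f(R_T)]-g(P)$ and $\Phi_0\ge-\beta_0g(P)$, so
\[
  \E[f(R_T)]\ge f(P)-\beta_0g(P)-T(m+2)\delta.
\]
We have $f(P)\ge(1-1/T)f(O)$ by Lemma~\ref{lem:room}.
From $(1+1/T)^{T+1}\ge e$ we get $\beta_0\le1/e+1/T$, and $g(P)\le g(O)\le f(O)$.
Also, $T(m+2)\delta\le2T^3\cdot U/T^4\le4f(O)/T$.
Therefore
\[
  \E[f(R_T)]\ge\Bigl(1-\frac6T\Bigr)f(O)-\frac{g(O)}{e}\ge(1-\epsilon)f(O)-\frac{g(O)}{e}.
\]
All outcomes of $R_T$ are feasible and recorded, so the returned set has at least this value.

\medskip\noindent\emph{Running time.}
There are $O(T^2n\log n)$ guesses.
For each of them, the branching tree has depth $T(m+1)=O(T^3)$ and degree at most $T^2(T^4+1)$, so it has $T^{O(T^3)}$ nodes.
The work at a node is dominated by the greedy order.
This needs $O(n^2)$ expected marginal values of single elements, each an average of $T^m\le T^{T^2}$ terms.
The total is $n^3\log n\cdot T^{O(T^3)}$, as claimed.
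\end{proof}

\end{document}
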